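\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\title{A short proof of the complex S-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian measure, convex bodies, dilations, Ornstein--Uhlenbeck operator}
\subjclass[2020]{Primary 60E15; Secondary 60G15}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Tkocz proved that among convex rotationally symmetric sets in $\C^n$ of a given Gaussian measure, cylinders lose the least measure when shrunk, provided that the given measure is at most a certain constant $c>0.64$.

We give a short proof of this theorem which needs no restriction on the measure, and so establishes the complex S-inequality in full. The idea is to compare a worst set with the level sets of its own Gaussian smoothing.
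\end{abstract}

\maketitle

\section*{Introduction}

Let $\nu$ be the standard Gaussian measure on $\C^n=\R^{2n}$. Its density is $(2\pi)^{-n}e^{-\|z\|^2/2}$, where $\|\cdot\|$ is the Euclidean norm. We write $\K$ for the family of all sets $A\subset\C^n$, the empty set included, which are
\begin{itemize}
\item convex,
\item \textbf{rotationally symmetric}, meaning that $\lambda A=A$ for all $\lambda\in\C$ with $|\lambda|=1$.
\end{itemize}
The basic example is a \textbf{cylinder} $P=\{z\in\C^n \mid |z_1|\le p\}$, $p\ge0$. The complex S-inequality is the conjecture that cylinders are the members of $\K$ whose measure changes most slowly under dilations. It is posed in \cite{Tkocz} and attributed to A.~Pe{\l}czy\'nski in \cite{NT}.

In $\R^n$, with strips in place of cylinders, this is a theorem of R.~Lata{\l}a and K.~Oleszkiewicz \cite{LO}. By adapting their symmetrization argument, T.~Tkocz \cite{Tkocz} proved inequality \eqref{eq:main} below for sets of measure at most some constant $c>0.64$. Later P.~Nayar and T.~Tkocz \cite{NT} used subadditivity of entropy to treat sets of any measure, under the stronger assumption that each coordinate may be rotated separately. We use a different method, which needs neither assumption.

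\begin{thm}\label{thm1}
Let $A\in\K$ and let $P$ be a cylinder with $\nu(A)=\nu(P)$. Then
\begin{equation}\label{eq:main}\tag{$*$}
\nu(tA)\le\nu(tP)\qquad\text{for } 0\le t\le1,
\end{equation}
and $\nu(tA)\ge\nu(tP)$ for $t\ge1$.
\end{thm}

Apart from textbook analysis, we rely only on Pr\'ekopa's theorem \cite[Theorem 6]{Prekopa}: \emph{if $F\colon\R^k\times\R^l\to[0,\infty)$ is log-concave, then so is $x\mapsto\int F(x,y)\dd y$.}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm1}. In Section \ref{sec:remarks} we compare it with the earlier proof and record the origins of its ingredients. Two routine facts, stated as lemmas when they are needed, are verified in Section \ref{sec:lemmas}.

\section{Proof of the main result}\label{sec:proof}

For $K\in\K$ put
\[
q(K)=1-\nu(K),\qquad m(K)=\int_K\bigl(2n-\|z\|^2\bigr)\dd\nu(z).
\]
The boundary of a convex set has measure zero, so we may replace sets by their closures whenever convenient. We begin with the usual reduction to an inequality for derivatives (cf.\ \cite{KS,NT}).

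\begin{enumerate}[(I)]
\item The function $\nu(tK)=(2\pi)^{-n}\int_K t^{2n}e^{-t^2\|z\|^2/2}\dd z$ is smooth and nondecreasing in $t>0$. Its derivative at $t=1$ is $m(K)$. Hence $m(K)\ge0$ and $t\frac{\mathrm d}{\mathrm dt}\nu(tK)=m(tK)$.

\item Let $A\in\K$ be closed, with $0<\nu(A)<1$. Then $A=\{N\le1\}$ for a nonzero seminorm $N$ on the complex vector space $\C^n$. Define
\[
\Lambda(t)=-\ln q(tA)=-\ln\nu(N>t),\qquad t>0.
\]
The function $t\mapsto\nu(tA)$ takes values in $(0,1)$ and has limits $0$ and $1$ at $0$ and $\infty$. It is log-concave by Pr\'ekopa's theorem, so its derivative never vanishes. Thus $\Lambda$ is a smooth increasing bijection of $(0,\infty)$, and
\begin{equation}\label{eq:Lambda}
t\Lambda'(t)=\frac{m(tA)}{q(tA)}>0 .
\end{equation}

\item Theorem \ref{thm1} is trivial if $\nu(A)=0$ or $t=0$. Otherwise we have $-\ln q(tP)=t^2p^2/2=t^2\Lambda(1)$. So it suffices to show that $\Lambda(t)/t^2$ is nondecreasing, that is, $t\Lambda'(t)\ge2\Lambda(t)$.
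\end{enumerate}
By \eqref{eq:Lambda}, the last inequality is the case $K=tA$ of the following statement, in which $0\ln0=0$.

\begin{thm}\label{thm2}
Every $K\in\K$ satisfies $m(K)\ge-2q(K)\ln q(K)$.
\end{thm}

\begin{proof}
Suppose not. Then for some $\kappa\in(0,1)$,
\begin{equation}\label{eq:beta}
\beta:=\sup_{K\in\K}\bigl(-2\kappa\,q(K)\ln q(K)-m(K)\bigr)>0 .
\end{equation}
A compactness argument, given in Section \ref{sec:lemmas}, provides a worst set.

\begin{lm}\label{lm1}
The supremum in \eqref{eq:beta} is attained at a closed set $A\in\K$ with $0<\nu(A)<1$.
\end{lm}

Fix this set $A$, take $N$ and $\Lambda$ as in (II), and write $q=q(A)$, $m=m(A)$. By \eqref{eq:Lambda} we have $m>0$. We shall reach a contradiction by showing that $m\le\kappa m$.

\medskip
\emph{Step 1. The set $A$ maximizes a linear functional.}
The function $\xi=\Lambda\circ N$ is defined almost everywhere, and it satisfies $\nu(\xi>s)=e^{-s}$ for $s\ge0$. In particular $\int\xi\dd\nu=1$. If $K\in\K$ and $q(K)=e^{-s}$, then
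\[
\int_{K^c}(\xi-s)\dd\nu\le\int(\xi-s)_+\dd\nu=q(K),
\]
which rearranges to
\[
\int_K(1-\xi)\dd\nu=\int_{K^c}(\xi-1)\dd\nu\le-q(K)\ln q(K).
\]
This also holds when $q(K)=0$. It is an equality for $K=A$, because $A^c=\{\xi>-\ln q\}$. Therefore the function
\[
\Psi(z)=\|z\|^2-2n+2\kappa\bigl(1-\xi(z)\bigr)
\]
satisfies
\begin{equation}\label{eq:linear}
\int_K\Psi\dd\nu\le\beta=\int_A\Psi\dd\nu\qquad\text{for all }K\in\K .
\end{equation}

\emph{Step 2. Smoothing $A$ produces competitors.}
Let $X,Y$ be independent with law $\nu$. For $\rho\in(0,1)$ define
\[
X_\rho=\rho X+\sqrt{1-\rho^2}\,Y,\qquad U_\rho g(z)=\E\,g\bigl(\rho z+\sqrt{1-\rho^2}\,Y\bigr).
\]
The pairs $(X,X_\rho)$ and $(X_\rho,X)$ have the same law. Hence the Ornstein--Uhlenbeck operator $U_\rho$ is symmetric and preserves integrals with respect to $\nu$, and for $g\in L^1(\nu)$ we have
\begin{equation}\label{eq:D}
\begin{split}
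D_\rho(g):=\int_A(U_\rho g-g)\dd\nu&=\int_{A^c}(g-U_\rho g)\dd\nu\\
&=\E\bigl[(g(X_\rho)-g(X))\I_{\{X\in A,\ X_\rho\notin A\}}\bigr].
\end{split}
\end{equation}
The last equality holds because the event $\{X\in A,\ X_\rho\in A\}$ contributes zero, by the same symmetry.

The function $U_\rho\I_A$ takes values in $[0,1]$, is invariant under multiplying the argument by a unimodular scalar, and is log-concave by Pr\'ekopa's theorem. So all the sets $\{U_\rho\I_A>s\}$ belong to $\K$, and \eqref{eq:linear} gives
\[
\int_AU_\rho\Psi\dd\nu=\int\Psi\,U_\rho\I_A\dd\nu
=\int_0^1\int_{\{U_\rho\I_A>s\}}\Psi\dd\nu\dd s\le\int_A\Psi\dd\nu .
\]
That is, $D_\rho(\Psi)\le0$. Since $U_\rho$ multiplies the function $\|z\|^2-2n$ by $\rho^2$, this reads
\begin{equation}\label{eq:lower}
(1-\rho^2)\,m\le2\kappa D_\rho(\xi).
\end{equation}

\emph{Step 3. An upper bound for $D_\rho(\xi)$.}
We compare $\xi$ with $\ln N$. The latter function is subharmonic, a fact which we use in the following form.

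\begin{lm}\label{lm2}
Let $N$ be a nonzero seminorm on the complex space $\C^n$. Then $\ln N\in L^1(\nu)$, and $U_\rho(\ln N)(z)\ge\ln N(\rho z)$ whenever $N(z)>0$.
\end{lm}

Thus $\ln N-U_\rho(\ln N)\le\ln(1/\rho)$ on $A^c$, and \eqref{eq:D} yields
\begin{equation}\label{eq:logN}
D_\rho(\ln N)\le q\ln(1/\rho).
\end{equation}
Fix any $L>\Lambda'(1)=m/q$, and choose $\varepsilon\in(0,1)$ such that $\Lambda'(t)\le L/t$ for $|t-1|\le\varepsilon$. On the event $\{N(X)\le1<N(X_\rho)\}$ appearing in \eqref{eq:D} we have, almost surely,
\[
\xi(X_\rho)-\xi(X)\le L\bigl(\ln N(X_\rho)-\ln N(X)\bigr)+\xi(X_\rho)\I_{\{N(X_\rho-X)>\varepsilon\}}.
\]
Indeed, both terms on the right are nonnegative. If $N(X_\rho-X)\le\varepsilon$, then $N(X)$ and $N(X_\rho)$ lie in $[1-\varepsilon,1+\varepsilon]$ and the first term suffices. Otherwise the second one does.

The vector $X_\rho-X$ has the law of $\sqrt{2(1-\rho)}\,X$. By Markov's inequality for $N(X)^6$, we get $\Prob(N(X_\rho-X)>\varepsilon)=O((1-\rho)^3)$ as $\rho\to1$. Since $\E\,\xi(X_\rho)^2=2$, the Cauchy--Schwarz inequality gives
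\[
D_\rho(\xi)\le L\,D_\rho(\ln N)+O\bigl((1-\rho)^{3/2}\bigr).
\]
Together with \eqref{eq:lower} and \eqref{eq:logN}, this shows that
\[
(1-\rho^2)\,m\le2\kappa Lq\ln(1/\rho)+O\bigl((1-\rho)^{3/2}\bigr).
\]
Divide by $1-\rho$ and let $\rho\to1$ to obtain $m\le\kappa Lq$. Letting $L$ decrease to $m/q$, we arrive at $m\le\kappa m$, the desired contradiction.
\end{proof}

\section{Some remarks}\label{sec:remarks}

\begin{remark}
The proof in \cite{Tkocz} uses Ehrhard's symmetrization and Ehrhard's inequality to pass to a weighted isoperimetric problem in $\R^3$. That problem is handled by a deformation argument, a case analysis resting on several estimates for the Gaussian tail, and a numerical check. None of these is needed above. The three-dimensional inequality is false for sets of large measure \cite[Remark 2]{Tkocz}, so some restriction on the measure is unavoidable on that route. Our Theorem \ref{thm1} contains Theorem 1 and Corollary 1 of \cite{Tkocz} with any $c<1$. It also gives Theorem 3 of that paper with the constant $3$ replaced by $1$.
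\end{remark}

\begin{remark}
The individual devices have earlier sources. Reduction to the derivative at $t=1$ goes back to Kwapie\'n and Sawa \cite{KS}. The formulation in Theorem \ref{thm2} is that of Nayar and Tkocz \cite{NT}, and the rearrangement inequality in Step 1 is a relative of their one-dimensional entropy lemma. Perturbing an extremal set is a standard way to study isoperimetric profiles, as in Bavard and Pansu \cite{BP}. Replacing a set by a random level set of its smoothed indicator is one step of the evolving set process of Morris and Peres \cite{MP}. Ledoux \cite{Ledoux} used the Ornstein--Uhlenbeck operator, acting on indicators, to estimate boundary measure. Subharmonicity has been combined with this operator in work on strong hypercontractivity \cite{GKL} and on correlation inequalities for rotationally symmetric functions \cite{BC}. Our contribution is the combination of these devices in Steps 1--3.
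\end{remark}

\section{Technical lemmas}\label{sec:lemmas}

Both arguments below are standard, and are included for completeness.

\begin{proof}[Proof of Lemma \ref{lm1}]
Take a maximizing sequence of closed sets $K_j\in\K$. Since $\beta>0$, $m(K_j)\ge0$ and $x\ln x\to0$ as $x\to1$, we may assume that $\nu(K_j)\ge\delta$ for some $\delta>0$. Write $K_j=\{N_j\le1\}$, where $N_j$ is a seminorm.

If $z\notin K_j$, then by separation and symmetry $K_j$ lies in a real symmetric strip of half-width $\|z\|$. The measure of this strip is at most $\|z\|$, so $\|z\|\ge\delta$. Hence $N_j\le\|\cdot\|/\delta$, and the $N_j$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to a seminorm $N$.

Put $A=\{N\le1\}$. Along the subsequence, $\I_{K_j}\to\I_A$ outside the null set $\{N=1\}$. By dominated convergence $q(K_j)\to q(A)$ and $m(K_j)\to m(A)$, so $A$ attains the supremum. Finally, $\beta>0$ rules out $q(A)\in\{0,1\}$.
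\end{proof}

\begin{proof}[Proof of Lemma \ref{lm2}]
Let $N(z)>0$. The Hahn--Banach theorem gives a complex linear functional $\ell$ with $|\ell|\le N$ and $\ell(z)=N(z)$. Integrability follows from $\ln|\ell|\le\ln N\le N$. The law of $\ell(Y)$ is invariant under rotations of $\C$, and for $a,b\in\C$ with $a\ne0$ we have
\[
\frac1{2\pi}\int_0^{2\pi}\ln|a+be^{i\theta}|\dd\theta=\ln\max(|a|,|b|)\ge\ln|a| .
\]
Consequently
\[
U_\rho(\ln N)(z)\ge\E\ln\bigl|\rho N(z)+\sqrt{1-\rho^2}\,\ell(Y)\bigr|\ge\ln\bigl(\rho N(z)\bigr).\qedhere
\]
\end{proof}

\end{document}
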